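# A Bailey Chain of Types $D_n$ and $C_n$ and the Self-Mirror Property of $T[SO(2N)]$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove, for every $N$, that the superconformal index of the orthosymplectic quiver theory $T[SO(2N)]$ is invariant under three-dimensional mirror symmetry, as predicted by Gaiotto and Witten. The index is a basic hypergeometric sum–integral of dimension $N(N-1)$. We treat it as a Bailey chain whose links alternate between the root systems $D_n$ and $C_n$, and give a Bailey lemma for each kind of link. This evaluates the index of $T[SO(M)]$ in terms of basic Harish-Chandra series, for $M$ of either parity and with arbitrary flavour fugacities and fluxes.

## 1 Introduction

Dualities between supersymmetric gauge theories have been a steady source of conjectures about $q$-series. One such duality is the three-dimensional mirror symmetry found by Intriligator and Seiberg [12] in 1996. Feng and Hanany [7] extended it to quivers with orthogonal and symplectic gauge groups. Later, Gaiotto and Witten [8] organized the subject around a family of theories $T[G]$, and predicted that the mirror of $T[G]$ is the theory attached to the Langlands dual group. They identified $T[SO(2N)]$ with the quiver

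$$SO(2)-USp(2)-SO(4)-\cdots-USp(2N-2)-[SO(2N)].$$

This theory should therefore be its own mirror. Its superconformal index $I_{2N}$ is an explicit function of two bases $q,t$, flavour fugacities $z$, fluxes $m$ and topological fugacities $y$, and the prediction becomes the transformation formula

$$I_{2N}(z,0;y;t)=I_{2N}(y,0;z;q/t).\tag{1.1}$$

Our aim is to prove (1.1) for all $N$.

The corresponding statement for unitary groups is well understood. The abelian identity behind it was proved by Krattenthaler, Spiridonov and Vartanov [15]. The partition functions of $T[U(N)]$ are eigenfunctions of Macdonald operators [5, 20], and their mirror symmetry reflects the bispectral duality of Noumi and Shiraishi [17]; see [3, 25], and [11] for another approach. These arguments use a continuous topological fugacity at every node. In the orthosymplectic quiver only the first node has one, so the variables needed to formulate a bispectral problem are missing.

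The case $N=2$ of (1.1) reduces to two copies of $T[SU(2)]$. For larger $N$ we know of two kinds of evidence. The first concerns the limits in which the index becomes the Hilbert series of a branch of the moduli space [4, 6, 14]. The second consists of series expansions for small $N$, such as those of Nawata, Sperling, Wang and Zhong [16] and of Harding, Mekareeya and Zhong [10], who also study the mirror map of the discrete symmetries. We are not aware of an earlier proof for general $N$.

We regard the quiver as a Bailey chain, in the sense of Andrews [2] and of the integral Bailey transforms of Spiridonov and Warnaar [22]. Each link is a sum–integral transform. We find a family of functions $K_M$ which the transforms carry into one another, and which contains all the missing variables. For even $M$, the function $K_M$ turns out to be self-mirror.

The proof depends on Stokman's [23] theorems on basic Harish-Chandra series, which extend work of van Meer [24]. Our kernel identity is a case of one due to Komori, Noumi and Shiraishi [13]. The two Bailey lemmas can be viewed as non-polynomial relatives of Rains' [19] branching and connection formulas for Koornwinder polynomials. The triangularity argument in Section 5 is of a kind familiar from elliptic stable envelopes and elliptic Schubert classes [1, 21].

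Section 2 defines the index, and Section 3 looks at the first link of the chain. In Section 4 we show that the transforms preserve eigenfunctions of a difference operator. Section 5 establishes the symmetries of $K_{2n}$. The Bailey lemmas are proved in Section 6 and applied in Section 7. Section 8 lists what has and has not been proved.

## 2 Notation and terminology

Fix real numbers $0<q<t<1$, and put $a=(q/t)^{1/2}$ and $b=t^{1/2}$. The substitution $t\mapsto q/t$ preserves this range and interchanges $a$ and $b$. We write $(u)_k=\prod_{j=0}^{k-1}(1-uq^j)$ for $0\le k\le\infty$, and $(u_1,\dots,u_r)_k$ for a product of such symbols. The function $\theta(u)=(u,q/u)_\infty$ satisfies

$$\theta(1/u)=\theta(qu)=-\theta(u)/u.\tag{2.1}$$

We need the following case of Weierstrass' addition formula [9]:

$$\theta(tX)\theta(t/X)\theta(Y)\theta(1/Y)-\theta(tY)\theta(t/Y)\theta(X)\theta(1/X)=X^{-1}\theta(t)^2\theta(XY)\theta(X/Y).\tag{2.2}$$

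Let $\kappa=(q/t)_\infty/(t)_\infty$, and let

$$H(u)=\frac{(qu/a)_\infty}{(au)_\infty}=\sum_{l\ge0}H_lu^l,\qquad H_l=\frac{(t)_l}{(q)_l}a^l,\qquad U(u)=(1-u)\frac{(qu/t)_\infty}{(tu)_\infty}.$$

Both $H$ and $U$ are holomorphic near the closed unit disc. For $k\in\mathbb Z$ put

$$h(z,k)=b^{|k|}H(q^{|k|/2}z)H(q^{|k|/2}/z),\qquad v(z,k)=t^{-|k|}U(q^{|k|/2}z)U(q^{|k|/2}/z).\tag{2.3}$$

*These formulas remain true with $|k|$ replaced by $k$.* Indeed, reversing a finite product shows that

$$\frac{(q^{1+k/2}z/c,\;q^{1+k/2}/cz)_\infty}{(cq^{k/2}z,\;cq^{k/2}/z)_\infty}$$

is multiplied by $(q/c^2)^k$ when $k$ is replaced by $-k$. Now take $c=a$ and $c=t$.

Let $R_{2n}=D_n$ and $R_{2n+1}=C_n$, the root systems of $SO(2n)$ and $USp(2n)$. The positive roots are $e_i\pm e_j$ for $i<j$, together with $2e_i$ in type $C$. The system $D_1$ is empty. Let $W_M$ be the Weyl group and $\rho$ the half sum of the positive roots.

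We write $\Omega_n$ for the group of signed permutations, and $\Lambda_n=\{m\in\mathbb Z^n:m_1\ge\dots\ge m_n\ge0\}$. The point of $\Lambda_n$ in the orbit $\Omega_nm$ is $m^+$. An asterisk denotes the sign change in the last coordinate. We use multi-index notation such as $x^\beta$ and $q^\beta x$, and put $|m|=\sum m_i$ for vectors. The unit circle is $\mathbb T$, and $d\tau$ is normalized Haar measure on $\mathbb T^n$.

Our functions depend on a pair $(z,m)$ with $m\in\mathbb Z^n$, and we always write

$$x=q^{m/2}z,\qquad \bar x=q^{m/2}/z.$$

The variable $z$ runs over one of two contours, each parametrized by $\tau\in\mathbb T^n$. On the *standard contour*, $z=\tau$. On the *shifted contour*, $z=q^{m/2}\tau$, so that $x=q^m\tau$ and $\bar x=1/\tau$. The index is defined on the standard contour, and the shifted one is an auxiliary device.

In a step from $M$ to $M+1$, primed letters refer to $R_M$ and unprimed letters to $R_{M+1}$. Thus the ranks satisfy $n\in\{n',n'+1\}$, and in both cases

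$$\rho'_j=n-j,\qquad \rho_i=n'+1-i.\tag{2.4}$$

**Definition 2.1** (the Bailey transform). Let

$$B=\prod_{i=1}^n\prod_{j=1}^{n'}h(z_iz'_j,m_i+m'_j)\,h(z_i/z'_j,m_i-m'_j),\qquad V=\prod_{\alpha\in R_M^+}v(z'^\alpha,\langle\alpha,m'\rangle).$$

We define

$$(\mathbf B_Mf')(z,m)=\frac{\kappa^{n'}}{|W_M|}\sum_{m'\in\mathbb Z^{n'}}\int_{\mathbb T^{n'}}B\,V f'(z',m')\,d\tau',$$

where $z$ and $z'$ lie on contours of the same kind.

The factors $B$ and $V$ are invariant under $\Omega_n\times\Omega_{n'}$. On either contour, all arguments of $H$ and $U$ in (2.3) lie in the closed unit disc.

Call a continuous function $f$ *tempered* if $|f(z,m)|\le C_\epsilon t^{\langle\rho,m^+\rangle}e^{\epsilon m_1^+}$ for every $\epsilon>0$.

**Lemma 2.2.** *If $f'$ is tempered, then $\mathbf B_Mf'$ converges absolutely and is tempered and $\Omega_n$-invariant. If $f'$ depends continuously on a parameter, with constants $C_\epsilon$ independent of it, then the same is true of $\mathbf B_Mf'$.*

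*Proof.* For $m\in\Lambda_n$ and $m'\in\Lambda_{n'}$, the product $BV$ is $t^{\langle\rho,m\rangle-\langle\rho',m'\rangle+\delta}$ times a bounded function, where

$$\delta=\sum_{i,j}\max(m_i,m'_j)-\langle\rho,m\rangle-\langle\rho',m'\rangle.$$

For $l\ge1$, suppose that exactly $p_l$ of the $m_i$ and $p'_l$ of the $m'_j$ are at least $l$. Then $\sum\max(m_i,m_j')=\sum_l(p_ln'+p'_ln-p_lp'_l)$, and (2.4) gives

$$\delta=\sum_{l\ge1}\tfrac12(p_l-p'_l)(p_l-p'_l-1).\tag{2.5}$$

Hence $\delta\ge\max(m'_1-m_1,0)$. When $e^\epsilon t<1$, the sum of $t^\delta e^{\epsilon m'_1}$ over $m'$ is $O((1+m_1)^{n'}e^{\epsilon m_1})$. The last assertion follows by dominated convergence. ∎

**Definition 2.3** (the index of $T[SO(M)]$). Let $\mathbb Y_n=\mathbb T\times\{\pm1\}^{n-1}$. Put $I_2(z,m;y_1)=y_1^m$. For $y\in\mathbb Y_n$ and $\varepsilon=\pm1$, put

$$I_{2n+1}(\cdot\,;y)=\mathbf B_{2n}I_{2n}(\cdot\,;y),\qquad I_{2n+2}(z,m;(y,\varepsilon))=\varepsilon^{|m|}\big(\mathbf B_{2n+1}I_{2n+1}(\cdot\,;\varepsilon y)\big)(z,m).$$

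We display $t$ as a last argument when it is needed.

*Remark.* Up to notation, this is the usual localization formula [10, 18], with all charge conjugation fugacities equal to $1$. The factor $B$ is the bifundamental half-hypermultiplet, and $\kappa^{n'}V$ is the vector multiplet. In $I_{2N}$, a flux $m'$ at the gauge node $SO(2k)$ has weight $(y_ky_{k+1})^{|m'|}$. So $\mathbb Y_N$ accounts for the whole topological symmetry $U(1)\times\mathbb Z_2^{N-2}$ of the quiver.

## 3 The first link of the chain: a brief illustration

The first transform is

$$I_3(z,m;y)=\kappa\sum_{m'}y^{m'}\int h(zz',m+m')\,h(z/z',m-m')\,d\tau'.$$

If $m$ is large and $m'=m+k$, the first factor $h$ is close to $b^{2m+k}$. This suggests that the coefficient of $(ty)^m$ is governed by $\kappa\sum_ku^k\int h(\tau,k)\,d\tau$ at $u=by$. Now

$$\int h(\tau,k)\,d\tau=b^{|k|}\sum_lH_l^2q^{l|k|}.$$

Summing separately over $k\le0$ and $k>0$ leads to the following series, which is all that we use later.

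**Lemma 3.1.** *As meromorphic functions of $u$,*

$$S(u):=\kappa\sum_{l\ge0}H_l^2\left(\frac1{1-bq^l/u}+\frac{bq^lu}{1-bq^lu}\right)=\frac{(qu/b,\;q/bu)_\infty}{(bu,\;b/u)_\infty}.$$

*In particular, $S(bY)=\gamma(Y)$ and $S(Y/b)=\gamma(1/Y)$, where*

$$\gamma(Y)=\frac{(qY,\;q/tY)_\infty}{(tY,\;1/Y)_\infty}.$$

*Remark.* This is a form of the basic abelian mirror identity; compare [15].

*Proof.* The series equals

$$\frac{\kappa(1-t)}{(1-bu)(1-b/u)}\sum_{l\ge0}\frac{1-tq^{2l}}{1-t}\,\frac{(t,t,bu,b/u)_l}{(q,q,qb/u,qbu)_l}\left(\frac qt\right)^l.$$

Rogers' ${}_6\phi_5$ summation [9, (II.20)] evaluates the sum as $(qt,q/bu,qu/b)_\infty/(qb/u,qbu,q/t)_\infty$. ∎

In higher rank, a difference equation will determine the transform up to constants, and each constant will be a product of values of $S$.

## 4 Consequences of a kernel identity

Put $c(u)=b^{-1}(1-tu)/(1-u)$ and $[u;w]=u+u^{-1}-w-w^{-1}$. Note that $c(uw)c(u/w)=[tu;w]/[u;w]$. For $\mu=\pm e_i$ let

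$$A_\mu(x)=\prod_{\alpha\in R_M,\ \langle\alpha,\mu\rangle>0}\ \prod_{l=0}^{\langle\alpha,\mu\rangle-1}c(q^lx^\alpha).$$

Let $A_0=0$ in type $D$, and in type $C$ let

$$A_0(x)=\frac12\sum_{\varepsilon=\pm1}\prod_j\frac{[\varepsilon a/b;x_j]}{[\varepsilon ab;x_j]}.$$

Let $T_\mu$ be the shift $x\mapsto q^\mu x$ with $\bar x$ fixed, and define

$$\mathbf D_M=A_0+\sum_{\mu=\pm e_i}A_\mu T_\mu,\qquad E_M(y)=M-2n+\sum_{i=1}^n(y_i+y_i^{-1}),\qquad n=\lfloor M/2\rfloor.$$

In type $D$, this is Macdonald's operator for the minuscule coweight $e_1$. On the shifted contour, $T_\mu$ simply replaces $m$ by $m+\mu$ and fixes $\tau$. We apply $\mathbf D_M$ there at points $\tau$ with $\tau^\alpha\ne1$ for all roots. For such a $\tau$, its coefficients are bounded in $m$.

**Lemma 4.1** (a kernel identity). *On the shifted contour, $\mathbf D_{M+1}B=(\mathbf D_M+1)B$, where each operator acts on its own variables.*

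*Remark.* This is a special case of [13]. We give the short proof to fix the constants.

*Proof.* In this proof only, let $x_1,\dots,x_r$ be the variables on the side of type $D$, and $x'_1,\dots,x'_s$ those on the side of type $C$. Thus $s=r$ or $s=r-1$.

Use (2.3) with $k$ in place of $|k|$. If $u=q^{k/2}z$, then the shift $k\mapsto k\pm1$, $u\mapsto q^{\pm1}u$ multiplies $h$ by $b(1-au^{\pm1})/(1-atu^{\pm1})$. So the shift $T_{\pm e_i}$ on the side of type $D$ multiplies $B$ by

$$\prod_j\frac{[ax_i^{\pm1};x'_j]}{[atx_i^{\pm1};x'_j]},$$

and similarly on the other side. Consider

$$Z(\zeta)=\frac1{c(\zeta^2)}\prod_{i=1}^r\frac{[t\zeta;x_i]}{[\zeta;x_i]}\prod_{j=1}^s\frac{[a\zeta;x'_j]}{[at\zeta;x'_j]}.$$

After division by $b^{-1}-b$, the residues of $Z(\zeta)\,d\zeta/\zeta$ are as follows.

- At $\zeta=x_i^{\pm1}$, we get the term $-A_{\pm e_i}T_{\pm e_i}B/B$ of type $D$.
- At $\zeta=(x'_j)^{\mp1}/at$, we get the term $A_{\pm e_j}T_{\pm e_j}B/B$ of type $C$. Here we use $1/c(1/tu)=c(u)$.
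- The two poles $\zeta=\pm1/b$ together give $A_0(x')$.

These residues add up to $Z(\infty)-Z(0)=b^{-1-2(s-r)}-b^{1+2(s-r)}$. Hence the operator of type $C$ minus the operator of type $D$ multiplies $B$ by $1$ if $s=r$, and by $-1$ if $s=r-1$. ∎

**Proposition 4.2.** *If $f'$ is tempered and $\mathbf D_Mf'=Ef'$ on the shifted contour, then $\mathbf D_{M+1}\mathbf B_Mf'=(E+1)\mathbf B_Mf'$ there.*

*Proof.* The shift $k\mapsto k+1$, $u\mapsto qu$ multiplies $v$ by $c(u)/c(1/qu)$. It follows that

$$V\,A_\mu=T_\mu(V\,A_{-\mu}).$$

Apply $\mathbf D_{M+1}$ under the sum and the integral, and use Lemma 4.1. By Lemma 2.2 we may sum over $m'$ first. For almost every $\tau'$, the displayed relation and a shift of the summation index give

$$\sum_{m'}(\mathbf D_MB)Vf'=\sum_{m'}BV\,\mathbf D_Mf'.$$

All these sums converge absolutely, since the coefficients of $\mathbf D_M$ are bounded in $m'$. ∎

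Next we consider power series solutions. Put $X_i=x_i/x_{i+1}$, with $x_{n+1}=1$, and define $\bar X_i$ likewise. The coefficients of $\mathbf D_M$ are power series in $X_1,\dots,X_n$. The constant term of $A_\mu$ is $t^{-\langle\rho,\mu\rangle}$, and that of $A_0$ is $M-2n$. For $\omega\in(\mathbb C^*)^n$, the operator

$$\mathbf D_M^\omega=A_0+\sum_\mu(t^\rho\omega)^\mu A_\mu T_\mu$$

describes the action of $\mathbf D_M$ on functions $(t^\rho\omega)^mg(x,\bar x)$. It satisfies

$$\mathbf D_M^\omega x^\beta=\big(E_M(q^\beta\omega)+O(X)\big)x^\beta.\tag{4.1}$$

Call $y\in\mathbb T^r$ *generic* if its coordinates are algebraically independent over $\mathbb Q(q,t)$. Almost every point is generic.

**Lemma 4.3.** *Let $y\in\mathbb T^r$ be generic, and let $\hat y=y$ if $n=r$ and $\hat y=(y,1)$ if $n=r+1$. Suppose that $\omega_i=c_iy^{\lambda_i}$ for $1\le i\le n$, where the $c_i\in\mathbb Q(q,t)$ are positive and the $\lambda_i\in\{0,\pm1\}^r$ have disjoint supports. If $E_M(\omega)=E_M(\hat y)$, then $\omega\in\Omega_n\hat y$.*

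*Proof.* The hypothesis is an identity of Laurent polynomials in $y$. Comparing nonconstant terms shows that the nonzero $\lambda_i$ are $\pm e_1,\dots,\pm e_r$, with $c_i=1$. If one index remains, then $c_i+1/c_i=2$, so again $c_i=1$. ∎

In particular, $E_M(q^\beta\omega)\ne E_M(\omega)$ for $\omega\in\Omega_n\hat y$ and $\beta\ne0$. By (4.1), there is then a unique formal power series $\psi_M(x;\omega)$ in $X_1,\dots,X_n$ with constant term $1$ such that

$$\mathbf D_M^\omega\psi_M=E_M(\omega)\psi_M,$$

and every power series solution is a multiple of it. This is the *basic Harish-Chandra series*.

**Definition 4.4.** Let $C_M(y)=\prod_{\alpha\in R_M^+}\gamma(y^{\alpha^\vee})$, and

$$K_M(z,m;y)=t^{\langle\rho,m\rangle}\sum_{w\in W_M}C_M(wy)\,(wy)^m\,\psi_M(x;wy)\,\psi_M(\bar x;wy).$$

For even $M$, the next section gives this an analytic meaning. For odd $M$, convergence will be part of Theorem 6.2. Note that $K_2(z,m;y)=y^m$.

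## 5 Consequences of Stokman's connection formula

In this section $M=2n$ with $n\ge2$, and we omit the subscript $M$. Products over $\alpha$ run over the positive roots. Put

$$\varphi(x;y)=\psi(x;y)\prod_\alpha\frac{(qy^\alpha)_\infty}{(ty^\alpha)_\infty},\qquad \Phi(\xi,\eta)=q^{\langle\xi,\eta\rangle}t^{\langle\rho,\xi\rangle}\varphi(q^\xi;q^\eta).$$

For $X=q^u$ and $Y=q^{u'}$, let

$$P(u,u')=t^{-u}q^{-uu'}\frac{\theta(t)\theta(X/Y)}{\theta(tX)\theta(1/Y)},\qquad Q(u,u')=t^{-u}\frac{\theta(X)\theta(t/Y)}{\theta(tX)\theta(Y)}.$$

By (2.1), both have period $1$ in $u$.

**Theorem 5.1** (Stokman [23]). *The series $\psi(x;y)$ is a power series in the $x^\alpha$ with $\alpha$ simple. It extends to a meromorphic function with the following properties.*

1. *The product $\psi(x;y)\prod_\alpha(qx^\alpha/t,-qx^\alpha,qy^\alpha,-qy^\alpha)_\infty$ is holomorphic for $y\in(\mathbb C^*)^n$ and all complex values of the $x^\alpha$ with $\alpha$ simple.*
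2. *The product $\psi(x;y)\prod_\alpha(qy^\alpha)_\infty/(qy^\alpha/t)_\infty$ is symmetric in $x$ and $y$.*
3. *If $\alpha$ is a simple root, $u=\langle\alpha,\xi\rangle$ and $u'=\langle\alpha,\eta\rangle$, then*

$$\Phi(s_\alpha\xi,\eta)=P(u,u')\,\Phi(\xi,\eta)+Q(u,u')\,\Phi(\xi,s_\alpha\eta).\tag{5.1}$$

*Remark.* These are Theorems 1.1, 1.3 and 1.6 and Proposition 1.7 of [23], with both lattices equal to the weight lattice and $a_\alpha=t$. Stokman's two variables are our $-\xi$ and $w_0\eta$, where $w_0$ is the longest element. His function is a constant multiple of

$$\Phi(\xi,\eta)\,t^{\langle\rho,\eta\rangle}\prod_\alpha\frac{(ty^\alpha)_\infty}{(qy^\alpha/t)_\infty}.$$

It is an eigenfunction of all the Macdonald operators, so its series is our $\psi$. For $D_2=A_1\times A_1$, take the product of two functions of rank one.

The uniqueness of $\psi$ gives some further symmetries. First, $\psi(x;-y)=\psi(x;y)$, and $\psi$ is invariant when a diagram automorphism is applied to both variables. This covers the maps $*$ and $-w_0$; the latter is also used in translating property 2. Second,

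$$\psi(x;y;t)=\psi(x;y;q/t)\prod_\alpha\frac{(tx^\alpha)_\infty}{(qx^\alpha/t)_\infty}.$$

Indeed, $T_\mu$ multiplies the factor for $\alpha$ by $(1-qx^\alpha/t)/(1-tx^\alpha)$ if $\langle\alpha,\mu\rangle=1$, and by $(1-tx^\alpha/q)/(1-x^\alpha/t)$ if $\langle\alpha,\mu\rangle=-1$. So conjugation by the product replaces $t$ by $q/t$ in $t^{\langle\rho,\mu\rangle}A_\mu$. Together with property 2, this gives

$$\varphi(x;y;t)=\varphi(y;x;q/t).\tag{5.2}$$

**Theorem 5.2** (symmetries of $K_{2n}$). *On both contours, $K(z,m;y)$ extends continuously to all $y\in\mathbb T^n$ and is tempered, uniformly in $y$. It is $W$-invariant in $(z,m)$, and satisfies $\mathbf DK=E(y)K$ on the shifted contour. Moreover,*

$$K(z^*,m^*;y)=K(z,m;y^*),\qquad K(z,m;-y)=(-1)^{|m|}K(z,m;y),\tag{5.3}$$

*and, for $y,z\in\mathbb T^n$,*

$$K(z,0;y;t)=K(y,0;z;q/t).\tag{5.4}$$

*Proof.* The eigenvalue equation and (5.3) hold as identities of meromorphic functions, by the properties of $\psi$. We prove the other assertions in three steps.

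*Step 1: Weyl group invariance.* Fix a generic $y=q^\eta$, and put $\Theta_t(y)=\prod_\alpha\theta(ty^\alpha)/\theta(y^{-\alpha})$. With $x=q^\xi$, Definition 4.4 reads

$$K(z,m;y)=\sum_{w\in W}\Theta_t(wy)\,\Phi(\xi,w\eta)\,\Phi(m-\xi,w\eta).\tag{5.5}$$

Let $\mathbb F$ be the field of $\mathbb Z^n$-periodic meromorphic functions of $\xi$. The functions $\Phi(\xi,w\eta)$ are linearly independent over $\mathbb F$. To see this, choose $|W|$ vectors $\lambda_k\in\mathbb Z^n$ with $\det((wy)^{\lambda_k})_{w,k}\ne0$. In a linear relation, replace $\xi$ by $\xi+\lambda+\lambda_k$, and let $\lambda\in\mathbb Z^n$ tend to infinity deep in the dominant chamber. Each factor $\varphi$ tends to a nonzero constant, so the resulting linear system is eventually nonsingular.

Let $\mathcal V$ and $\mathcal V'$ be the $\mathbb F$-spans of the $\Phi(\xi,w\eta)$ and the $\Phi(-\xi,w\eta)$, respectively. By (5.1), the substitutions $\xi\mapsto\sigma\xi$ with $\sigma\in W$ preserve both spaces. They therefore act semilinearly on $\mathcal V\otimes_{\mathbb F}\mathcal V'$. We claim that they fix

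$$\mathcal K=\sum_w\Theta_t(wy)\,\Phi(\xi,w\eta)\otimes\Phi(-\xi,w\eta).$$

For a simple reflection $s_\alpha$, pair the terms $w$ and $s_\alpha w$ and apply (5.1). With $\vartheta(Y)=\theta(tY)/\theta(1/Y)$, the claim reduces to

$$\vartheta(Y)P(u,u')Q(-u,u')+\vartheta(1/Y)Q(u,-u')P(-u,-u')=0,$$

$$\vartheta(Y)P(u,u')P(-u,u')+\vartheta(1/Y)Q(u,-u')Q(-u,-u')=\vartheta(Y).$$

The first identity follows from (2.1), and the second is (2.2).

The $\mathbb F$-linear map $f\otimes g\mapsto f(\xi)g(\xi-m)$ sends $\mathcal K$ to (5.5). Hence $K$ is $W$-invariant.

*Step 2: regularity and growth.* By Step 1 we may take $m$ dominant. Then $|x^\alpha|,|\bar x^\alpha|\le1$ on both contours. Property 1 shows that

$$t^{-\langle\rho,m\rangle}K=\sum_w\frac{(wy)^m\,G(x,\bar x;wy)}{\prod_\alpha(1-(wy)^{-\alpha})},$$

where $G$ is holomorphic and bounded for these $x,\bar x$ and for $y$ near $\mathbb T^n$. The simple poles along $y^\alpha=1$ cancel in pairs, so the sum is holomorphic near $\mathbb T^n$.

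Now apply Cauchy's formula in $y$ on the tori $|y_i|=r_i^{\pm1}$, where $r_1>\dots>r_n>1$ are close to $1$. These tori avoid the hypersurfaces $y^\alpha=1$. This gives temperedness, uniformly in $y\in\mathbb T^n$.

*Step 3: duality.* Let $y$ be generic again. Solve (5.1) for its last term and use induction on the length $\ell(w)$. This gives

$$\Phi(\xi,w\eta)=\frac{\Phi(w^{-1}\xi,\eta)}{\prod_{\alpha>0,\ w\alpha<0}Q(-\langle w\alpha,\xi\rangle,\langle\alpha,\eta\rangle)}+\sum_{\ell(\sigma)<\ell(w)}p_{w,\sigma}(\xi)\,\Phi(\sigma\xi,\eta),\tag{5.6}$$

with $p_{w,\sigma}\in\mathbb F$. Hence the $\Phi(\sigma\xi,\eta)$ form a basis of $\mathcal V$.

The diagram automorphism $-w_0$ gives

$$\Phi(-\xi,w\eta)=\Phi\big(w_0\xi,\,w_0w(-\eta)\big).$$

So the $\Phi(\sigma\xi,-\eta)$ form a basis of $\mathcal V'$. Applying (5.6) to the right-hand side, we see that the basis vector $\Phi(\xi,-\eta)$ occurs only for $w=1$. Its coefficient in that case is

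$$\prod_\alpha Q(-\langle\alpha,\xi\rangle,-\langle\alpha,\eta\rangle)^{-1}=t^{-2\langle\rho,\xi\rangle}\,\frac{\Theta_{q/t}(x)}{\Theta_t(y)}.$$

Write

$$\mathcal K=\sum_{\sigma,\sigma'}k_{\sigma,\sigma'}(\xi)\,\Phi(\sigma\xi,\eta)\otimes\Phi(\sigma'\xi,-\eta).$$

We have just shown that $k_{\sigma,1}=0$ for $\sigma\ne1$, and that $k_{1,1}=t^{-2\langle\rho,\xi\rangle}\Theta_{q/t}(x)$. The invariance of $\mathcal K$ says that $k_{\sigma w,\sigma'w}(\xi)=k_{\sigma,\sigma'}(w\xi)$. So the matrix $k$ is diagonal, with $k_{w,w}(\xi)=k_{1,1}(w\xi)$.

At $m=0$ we have $x=z$, and we obtain

$$K(z,0;y;t)=\sum_w\Theta_{q/t}(wz)\,\varphi(wz;y;t)\,\varphi(wz;1/y;t).$$

By (5.2) and (5.5), the right-hand side is $K(y,0;z;q/t)$. Continuity extends the identity to all $y,z\in\mathbb T^n$. ∎

The conclusions of Theorem 5.2 are immediate for $n=1$.

## 6 The $D_n\to C_n$ and $C_n\to D_{n+1}$ Bailey lemmas

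Let $\mathcal A_n$ be the algebra of power series in $X_1,\dots,X_n,\bar X_1,\dots,\bar X_n$ with absolutely summable coefficients. When $m\in\Lambda_n$, these series converge on both contours. Call $g\in\mathcal A_n$ *symmetric* if $g(x,\bar x)=g(\bar x,x)$. By Theorem 5.1, the series $\psi_{2n}(x;\omega)$ lies in $\mathcal A_n$ for $\omega\in\mathbb T^n$.

We first determine the shape of a transform.

**Lemma 6.1.** *Let $y\in\mathbb T^{n'}$ be generic. Let $f'$ be $\Omega_{n'}$-invariant, and suppose that on both contours*

$$f'(z',m')=t^{\langle\rho',m'\rangle}\sum_{\omega'\in\Omega_{n'}y}\omega'^{\,m'}g'_{\omega'}(x',\bar x')\qquad(m'\in\Lambda_{n'}),$$

*with symmetric $g'_{\omega'}\in\mathcal A_{n'}$. Let $f=\kappa^{n'}|\Omega_{n'}|^{-1}\sum_{m'}\int BVf'\,d\tau'$. Then*

$$f(z,m)=t^{\langle\rho,m\rangle}\sum_\omega\omega^mg_\omega(x,\bar x)\qquad(m\in\Lambda_n).\tag{6.1}$$

*The sum is finite, and the $g_\omega\in\mathcal A_n$ are symmetric and the same for both contours. Each $\omega$ has coordinates $\omega_i=t^{s_i}y^{\lambda_i}$, where $s_i\in\mathbb Z$ and the $\lambda_i\in\{0,\pm1\}^{n'}$ have disjoint supports.*

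*Proof.* By invariance, we may sum over $m'\in\Lambda_{n'}$, replacing $|\Omega_{n'}|$ by the order of the stabilizer of $m'$. For each $j$, record which of the sets

$$(m_1,\infty),\quad(m_2,m_1],\quad\dots,\quad(0,m_n],\quad\{0\}$$

contains $m'_j$. Record also which equalities $m'_j=m'_{j+1}$ hold. Call this record a *pattern*. The list of patterns is finite and independent of $m$, although for a given $m$ some patterns may be empty. The stabilizer of $m'$ depends only on its pattern.

A pattern arranges the $m_i$ and $m'_j$ in a weakly decreasing word. Arrange the $x_i$ and $x'_j$ in the same order, append the letter $1$, and form the quotients of consecutive letters. Do the same for the barred variables. All these quotients have modulus at most $1$. Each argument of $H$ or $U$, and each $X'_j$ and $\bar X'_j$, is a monomial in them. So on a fixed pattern,

$$BVf'=t^{\langle\rho,m\rangle}\sum_{\omega'}t^\delta\,\omega'^{\,m'}G_{\omega'},$$

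where $\delta$ is an integral linear form in $(m,m')$, and $G_{\omega'}$ is an absolutely summable symmetric series in the quotients.

Take one monomial $x^\beta\bar x^{\bar\beta}x'^{\nu}\bar x'^{\bar\nu}$ of $G_{\omega'}$. On either contour, its integral vanishes unless $\nu=\bar\nu$, and it then equals $x^\beta\bar x^{\bar\beta}q^{\langle\nu,m'\rangle}$. The remaining sum over $m'$ is geometric.

Merge the variables that the pattern makes equal. In each interval $(m_{i+1},m_i]$, where $m_{n+1}=0$, sum the variables from the largest downwards, using

$$\sum_{L<k\le m_i}\zeta^k=\frac{\zeta^{m_i}-\zeta^L}{1-1/\zeta}\qquad(L\le m_i).\tag{6.2}$$

Here $L$ is the next smaller variable, or $m_{i+1}$ if there is none. As (6.2) includes the empty sum, the result is valid for every $m\in\Lambda_n$. For the interval $(m_1,\infty)$, the sums converge by (2.5), and the term $\zeta^{m_i}$ is absent.

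Each $\zeta$ that occurs is a positive multiple of a nonempty product of coordinates of $\omega'$. Its argument thus takes finitely many values, none of which is zero. Hence $|1-1/\zeta|$ is bounded below, uniformly in the monomial.

We obtain finitely many terms, with uniformly bounded coefficients. In each of them, every $m'_j$ has been replaced by an endpoint $m_{\pi(j)}$ of its interval, where $\pi$ is weakly increasing with values in $\{1,\dots,n+1\}$. Since $q^{m_i}=x_i\bar x_i$, the monomial undergoes the substitution

$$x'_j\mapsto x_{\pi(j)},\qquad\bar x'_j\mapsto\bar x_{\pi(j)}.\tag{6.3}$$

This turns each quotient of consecutive letters into $1$, an $X_i$ or an $\bar X_i$. The factor $t^\delta\omega'^{\,m'}$ becomes $\omega^m$, with $\omega_i=t^{s_i}\prod_{\pi(j)=i}\omega'_j$. Summing over the monomials gives (6.1). The construction does not depend on the contour, and it treats barred and unbarred variables alike. ∎

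**Theorem 6.2** (a $D_n\to C_n$ Bailey lemma). *Let $y\in\mathbb T^n$ be generic. Then $\psi_{2n+1}(x;\omega)\in\mathcal A_n$ for $\omega\in\Omega_ny$, and*

$$\big(\mathbf B_{2n}K_{2n}(\cdot\,;y)\big)(z,m)=K_{2n+1}(z,m;y)\qquad(m\in\Lambda_n).$$

**Theorem 6.3** (a $C_n\to D_{n+1}$ Bailey lemma). *For every $y\in\mathbb T^n$,*

$$\mathbf B_{2n+1}\big(\mathbf B_{2n}K_{2n}(\cdot\,;y)\big)=K_{2n+2}(\cdot\,;(y,1)).$$

*Proof of Theorems 6.2 and 6.3.* We return to the primed notation, and treat even $M$ before odd $M$. Let $y\in\mathbb T^{n'}$ be generic, and put

$$f'=\begin{cases}K_{2n'}(\cdot\,;y)+K_{2n'}(\cdot\,;y^*)&\text{if }M=2n',\\ \mathbf B_{2n'}K_{2n'}(\cdot\,;y)&\text{if }M=2n'+1.\end{cases}$$

In both cases $f'$ satisfies the hypothesis of Lemma 6.1, with

$$g'_{\omega'}=C_M(\omega')\,\psi_M(x';\omega')\,\psi_M(\bar x';\omega'),$$

and $\mathbf D_Mf'=E_M(y)f'$. For even $M$ this follows from Theorem 5.2. For odd $M$ it follows from Theorem 6.2 and Proposition 4.2.

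The function $f$ of Lemma 6.1 is the transform we have to evaluate. For even $M$, this uses (5.3) and $|\Omega_{n'}|=2|W_M|$. Let $\hat y=y$ for even $M$, and $\hat y=(y,1)$ for odd $M$. By Proposition 4.2, on the shifted contour,

$$\mathbf D_{M+1}f=E_{M+1}(\hat y)f.\tag{6.4}$$

*Step 1: the terms of (6.1) are separately eigenfunctions.* Since $(q^\beta\omega)^m=\omega^mx^\beta\bar x^\beta$, we may combine the terms of (6.1) whose exponents agree modulo $q^{\mathbb Z^n}$. We choose the representative $\omega$ in $\mathbb T^n$ whenever the class meets $\mathbb T^n$. Each $g_\omega$ is now a finite sum of Laurent monomials times elements of $\mathcal A_n$, and is still symmetric.

Substitute (6.1) into (6.4), with all the gaps $m_i-m_{i+1}$ large. The coefficients of $\mathbf D_{M+1}$ can then be expanded. On the shifted contour,

$$\omega^mx^\beta\bar x^{\bar\beta}=(q^\beta\omega)^m\tau^{\beta-\bar\beta},$$

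and distinct triples $(\omega,\beta,\bar\beta)$ give distinct functions of $(m,\tau)$.

Taking a Fourier coefficient in $\tau$ leaves an absolutely convergent sum of exponentials in the gaps, which vanishes whenever the gaps are large. In each gap variable, the bases are bounded and accumulate only at $0$. Removing the bases of largest modulus successively, one variable at a time, shows that all coefficients vanish. Therefore

$$\mathbf D_{M+1}^\omega g_\omega=E_{M+1}(\hat y)\,g_\omega$$

as formal series, for each $\omega$.

*Step 2: identification up to constants.* Suppose that $g_\omega\ne0$. Order the Laurent monomials in $x$ by divisibility in $X_1,\dots,X_n$, and let $x^\beta$ be minimal among those occurring in $g_\omega$. By (4.1), $E_{M+1}(q^\beta\omega)=E_{M+1}(\hat y)$. Lemma 4.3 gives $q^\beta\omega\in\Omega_n\hat y$. Our choice of representatives then forces $\beta=0$.

So $\omega\in\Omega_n\hat y$, and $g_\omega$ is a power series in $X$. By symmetry it is also a power series in $\bar X$. The uniqueness of $\psi_{M+1}$, used first in $x$ and then in $\bar x$, gives

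$$g_\omega=c_\omega\,\psi_{M+1}(x;\omega)\,\psi_{M+1}(\bar x;\omega)$$

for a constant $c_\omega$.

*Step 3: the constants.* Let $\omega\in\Omega_n\hat y$. The function $f'$ depends only on the orbit $\Omega_{n'}y$. So we may assume that $\omega=y$ if $n=n'$, and that

$$\omega=(y_1,\dots,y_{p-1},1,y_p,\dots,y_{n'})$$

for some $p$ if $n=n'+1$. In the first case put $p=n'+1$.

We collect the terms in the proof of Lemma 6.1 that are constant multiples of $\omega^m$. Such a term has $\prod_{\pi(j)=i}\omega'_j=\omega_i$ for all $i\le n$. Since $y$ is generic and $\pi$ is weakly increasing, this forces $\omega'=y$ and

$$\pi(j)=j\quad(j<p),\qquad\pi(j)=j+1\quad(j\ge p).$$

Thus the pattern has no ties and no zeros, and the stabilizer is trivial. Each $m'_j$ lies in the interval just below or just above $m_{\pi(j)}$, and all $2^{n'}$ choices occur. Put $k_j=m'_j-m_{\pi(j)}$. On these patterns, (2.5) gives

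$$\delta=\sum_{j<p}\max(k_j,0)+\sum_{j\ge p}\max(-k_j,0).$$

This vanishes at $k=0$, so all $s_i=0$. Hence the monomial must become $1$ under (6.3).

The only quotients that become $1$ are those between $x'_j$ and $x_{\pi(j)}$, and their barred versions. So $g'_y$, all factors $U$, and all factors $H$ with other arguments are replaced by their constant terms. What remains of $G_y$ is $C_M(y)$ times one pair of factors $H$ for each $j$. Integration keeps the terms $H_l^2q^{l|k_j|}$ of that pair.

Since $t^{\max(\pm k,0)}=b^{|k|}b^{\pm k}$, the summand belonging to $j$ is

$$H_l^2\,(bq^l)^{|k_j|}\,u_j^{k_j},\qquad u_j=\begin{cases}by_j&\text{if }j<p,\\ y_j/b&\text{if }j\ge p.\end{cases}$$

In (6.2) we take the term for the endpoint $m_{\pi(j)}$. The lower interval contributes $1/(1-bq^l/u_j)$, and the upper interval contributes $bq^lu_j/(1-bq^lu_j)$. These are the two fractions of Lemma 3.1. Including the factor $\kappa^{n'}$, we find

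$$c_\omega=C_M(y)\prod_{j<p}\gamma(y_j)\prod_{j\ge p}\gamma(1/y_j).$$

This equals $C_{M+1}(\omega)$. For even $M$, the extra factors $\gamma(y_j)$ belong to the coroots $e_j$ of $C_n$. For odd $M$, the roots of $D_{n'+1}$ involving position $p$ contribute $\gamma(y_j)^2$ for $j<p$, and $\gamma(y_j)\gamma(1/y_j)$ for $j\ge p$. One factor $\gamma(y_j)$ for each $j$ is already contained in $C_M(y)$.

*Conclusion.* In both cases $W_{M+1}$ acts simply transitively on $\Omega_n\hat y$. Hence $f=K_{M+1}(\cdot\,;\hat y)$ for $m\in\Lambda_n$, on both contours. As $c_\omega\ne0$, the series $\psi_{M+1}(x;\omega)$ is absolutely summable. This proves Theorem 6.2.

In Theorem 6.3 both sides are $\Omega$-invariant, the right-hand side by (5.3). So the identity holds for all $m$. Both sides are continuous in $y$, by Lemma 2.2 and Theorem 5.2, so it holds for all $y$. ∎

## 7 The index of $T[SO(M)]$ and its mirror symmetry

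We now iterate the two Bailey lemmas, starting from $K_2=I_2$.

**Theorem 7.1** (evaluation of the index). *Let $y\in\mathbb Y_n$ and $z\in\mathbb T^n$. For all $m\in\mathbb Z^n$,*

$$I_{2n}(z,m;y)=K_{2n}(z,m;y).$$

*For $m\in\Lambda_n$, the index $I_{2n+1}(z,m;y)$ is the limit of $K_{2n+1}(z,m;\tilde y)$ as $\tilde y\to y$ through generic points of $\mathbb T^n$.*

*Proof.* The first assertion holds for $n=1$. Assume it for $n$. Definition 2.3, Theorem 6.3 and (5.3) give

$$I_{2n+2}(z,m;(y,\varepsilon))=\varepsilon^{|m|}K_{2n+2}(z,m;(\varepsilon y,1))=K_{2n+2}(z,m;(y,\varepsilon)).$$

The second assertion follows from the first, Theorem 6.2 and the continuity statement in Lemma 2.2. ∎

**Theorem 7.2** ($T[SO(2N)]$ is self-mirror). *For every $N\ge1$, all $0<q<t<1$ and all $y,z\in\mathbb Y_N$,*

$$I_{2N}(z,0;y;t)=I_{2N}(y,0;z;q/t).$$

*Remark.* The set $\mathbb Y_N$ contains all values of $y$ for which the quiver defines the left-hand side, and all values of $z$ for which it defines the right-hand side. The choice $y=z=(1,\dots,1)$ says that the unrefined index is symmetric in $a$ and $b$.

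*Proof.* Apply Theorem 7.1 to both sides and use (5.4). ∎

## 8 Summary of results

We have obtained the following.

1. There are two Bailey lemmas, of types $D_n\to C_n$ and $C_n\to D_{n+1}$, for the sum–integral transform attached to a bifundamental half-hypermultiplet.
2. The index of $T[SO(M)]$ is a Weyl group sum of products of two basic Harish-Chandra series, or a limit of such sums. This holds for every $M$, with all flavour fugacities and fluxes.
3. The index of $T[SO(2N)]$ is the restriction of a function $K_{2N}(z,m;y)$ that is $W(D_N)$-invariant in a full set of $N$ variables $y$. These supply the Coulomb branch fugacities that the quiver does not show.
4. The mirror identity (1.1) holds for every $N$.

We have not treated charge conjugation fugacities, or the form of (1.1) with nonzero background fluxes. The mirror pairs $T^\sigma_\rho[SO(2N)]$ attached to general partitions are also not covered here.
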